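\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\pp}{\mathbf p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Multiplicative Jarn\'ik theorems on fractals]{Multiplicative Jarn\'ik theorems on fractals -- far from the Dirichlet exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^d$ be a homogeneous self-similar set of dimension $\delta\ge (d+1)/2$ satisfying explicit rotation and separation conditions. We show that the multiplicatively $\tau$-approximable points of $K$ have Hausdorff dimension $\delta-1+2/(1+\tau)$. This holds for every $\tau\ge1$ if $d\ge3$, and for $1\le\tau<\delta/(2-\delta)$ if $d=2$. For large missing-digit sets with uniform fibres we obtain a zero--infinity law for Hausdorff measures, valid for all approximating functions. Both results allow any inhomogeneous shift. We also confirm a prediction of Chow and Yu (2024) on the number of rational points near fractals of dimension greater than $d^2/(d+1)$.
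\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $d\ge2$ and $\theta\in\R^d$. By an \emph{approximating function} we mean a non-increasing function $\psi:\N\to(0,\infty)$ which tends to zero. Write $W^\times(\psi)$ for the set of $x\in\R^d$ for which
\[
\|qx_1-\theta_1\|\cdots\|qx_d-\theta_d\|<\psi(q)
\]
has infinitely many solutions $q\in\N$, where $\|y\|=\dist(y,\Z)$. When $\psi(q)=q^{-\tau}$ we write $W^\times(\tau)$. For $\theta=0$ and $\tau\ge1$, Bovey and Dodson \cite{BoD} showed that this set has Hausdorff dimension $d-1+2/(1+\tau)$. Its Hausdorff measures $\HH^s$ are also understood \cite{BV,HS}.

\begin{theorem}[Beresnevich--Velani 2015, Hussain--Simmons 2018]\label{thmHS}
If $\psi$ is an approximating function and $d-1<s<d$, then $\HH^s(W^\times(\psi)\cap[0,1]^d)$ is zero or infinite according as $\sum_q q^{d-s}\psi(q)^{s-d+1}$ converges or diverges.
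\end{theorem}

A line of research going back to Mahler \cite{Mahler} asks what becomes of such theorems when the cube is replaced by a fractal $K$. For the natural measure on $K$ much is known. Kleinbock, Lindenstrauss and Weiss \cite{KLW} proved that friendly measures give no mass to $W^\times(\tau)$ when $\theta=0$ and $\tau>1$. B\'enard, He and Zhang \cite{BHZ} proved Khintchine's theorem for strongly irreducible self-similar measures; for weighted results see \cite{AG}. Chow and Yu \cite{CY} proved Gallagher's theorem for certain thick missing-digit measures.

The Hausdorff theory is much less developed. For the middle-third Cantor set it is the subject of a conjecture of Bugeaud and Durand \cite{BD}. Following work of Yu \cite{Yu} and Chen \cite{Chen}, the next theorem was recently proved in \cite{HL}. Here $W(\tau)$ is the set of $x$ with $\max_i\|qx_i\|<q^{-\tau}$ for infinitely many $q$, and $\dim$ is Hausdorff dimension.

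\begin{theorem}[He--Liao 2026]\label{thmHL}
Let $K\subset\R^d$ be a strongly irreducible self-similar set with the open set condition. There is $\varepsilon_K>0$ such that
\[
\dim(K\cap W(\tau))=\dim K+\dim W(\tau)-d\qquad\text{for } 1/d<\tau<1/d+\varepsilon_K .
\]
\end{theorem}

The proof uses effective equidistribution, which reaches only a short way past the Dirichlet exponent $1/d$. He and Liao raise the general question of when codimensions add in this manner. Its multiplicative form is to decide when a fractal $K$ of dimension $\delta$ satisfies
\begin{equation}\label{formula}
\dim\big(K\cap W^\times(\tau)\big)=\delta-1+\frac{2}{1+\tau}.
\end{equation}
We know of no earlier theorem of this kind, even for $\tau$ close to $1$. Some hypotheses are needed, for two reasons.
\begin{itemize}
\item If $\theta=0$, $\delta<d$ and $K$ contains an open piece of the hyperplane $x_1=0$, as the Sierpi\'nski carpet does, then \eqref{formula} fails for large $\tau$.
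\item Even if all coordinate slices of $K$ have dimension $\delta-1$, the formula can fail when $\delta$ is small. We show this in Section \ref{secsharp}.
\end{itemize}

We prove \eqref{formula} for two classes of fractals. The first consists of attractors of systems
\[
\varphi_j(x)=\lambda Ox+t_j\qquad(1\le j\le m),
\]
where $0<\lambda<1$ and $O$ is orthogonal. Put $\delta=\log m/\log(1/\lambda)$, and for a word $w=j_1\dots j_n$ put $\varphi_w=\varphi_{j_1}\circ\dots\circ\varphi_{j_n}$. We impose two conditions, essentially those of Corso and Shmerkin \cite{CS}:
\begin{itemize}
\item[(I)] for every $k\ge1$ the matrix $O^k$ has $d$ distinct complex eigenvalues;
\item[(II)] there is $c>0$ such that, for all $n$ and all distinct words $v,w$ of length $n$, the orthogonal projection of $\varphi_v(0)-\varphi_w(0)$ to each minimal non-zero $O$-invariant subspace has norm at least $c^n$.
\end{itemize}
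In the plane, (I) says that $O$ is a rotation by an irrational multiple of $\pi$, and (II) then follows from the open set condition. In any dimension, (I) holds for almost every rotation. If $\lambda<1/2$, then (II) holds for almost all $(t_1,\dots,t_m)$. This follows from the Borel--Cantelli lemma, since $\varphi_v(0)-\varphi_w(0)$ depends on some $t_j$ through a polynomial in $O$ whose singular values are at least $(1-2\lambda)\lambda^n$.

\begin{theorem}\label{thmA}
Let $K$ be the attractor of a system satisfying \textup{(I)}, \textup{(II)} and the open set condition, with $\delta\ge(d+1)/2$.
\begin{itemize}
\item[(a)] If $d\ge3$, then \eqref{formula} holds for every $\tau\ge1$.
\item[(b)] If $d=2$, then \eqref{formula} holds for $1\le\tau<\delta/(2-\delta)$, and its right-hand side is an upper bound for every $\tau\ge1$.
\end{itemize}
\end{theorem}

The range in (b) is exactly the range in which the right-hand side of \eqref{formula} exceeds $1$. For the set of complex numbers $\sum_{n\ge1}a_n(2+i)^{-n}$ with $a_n\in\{\pm1,\pm i\}$, it includes $1\le\tau\le6$.

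For the second class we obtain a Hausdorff measure statement, and no restriction on the rate of approximation is needed in the plane. Fix integers $2\le b_0\le b$. Call $D\subset\{0,\dots,b-1\}^d$ \emph{balanced} if it has exactly $b_0$ points on each axis-parallel line of this grid. Starting from $[0,1]^d$, repeatedly divide each retained cube into $b^d$ equal cubes and retain those indexed by a balanced set, which may vary from cube to cube. We call the limit set a \emph{balanced sponge}. Its dimension is $\delta=d-1+\log b_0/\log b$, and it is a missing-digit set if $D$ does not vary.

\begin{theorem}\label{thmB}
Let $K$ be a balanced sponge, with $\delta\ge3/2$ if $d=2$ and $\delta>d^2/(d+1)$ if $d\ge3$. For every approximating function $\psi$ and every $s\in(\delta-1,\delta)$,
\[
\HH^s\big(K\cap W^\times(\psi)\big)=
\begin{cases}
0&\text{if }\ \sum\limits_{q=1}^\infty q^{\delta-s}\psi(q)^{s-\delta+1}<\infty,\\[2ex]
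\infty&\text{if }\ \sum\limits_{q=1}^\infty q^{\delta-s}\psi(q)^{s-\delta+1}=\infty.
\end{cases}
\]
In particular, \eqref{formula} holds for every $\tau\ge1$.
\end{theorem}

The case $b_0=b$ is Theorem \ref{thmHS}. A fractal example, in every dimension, is given by the base $3$ and the digit vectors whose sum is not divisible by $3$. The constant $3/2$ is best possible, by Theorem \ref{thmD}.

Theorem \ref{thmB} depends on an estimate for
\[
\NN(Q,r)=\#\Big\{(\pp,q)\in\Z^d\times\N:\ q\le Q,\ \dist\Big(\frac{\pp+\theta}{q},K\Big)\le r\Big\}.
\]
For $\theta=0$, Chow and Yu \cite[\S1.7]{CY} showed that this has the expected order $Q^{d+1}r^{d-\delta}$, for $r$ down to a small power below $Q^{-1-1/d}$. They assumed that $K$ is a missing-digit set whose natural measure $\mu$ has Fourier $\ell^1$ dimension greater than $d-d/(d+1)$. With $k$ in place of our $d$, they wrote:
\begin{quote}
``\emph{\dots we suspect that the weaker assumption $\dim_{\mathrm H}(\mu)>k-\frac{k}{k+1}$ should suffice for the result.}''
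\end{quote}
They also showed that this threshold cannot be lowered. We confirm their prediction. The following theorem and its proof are valid for $d=1$ as well.

\begin{theorem}\label{thmC}
Let $d^2/(d+1)<\delta\le d$.
\begin{itemize}
\item[(a)] Let $K\subset\R^d$ be compact. Suppose that for $0<r\le R\le1$, the part of $K$ in any cube of side $R$ can be covered by $O((R/r)^\delta)$ cubes of side $r$. Then
\[
\NN(Q,r)\ll Q^{d+1}r^{d-\delta}\qquad(Q^{-1-1/d}\le r\le1).
\]
\item[(b)] Let $\theta=0$, and let $K$ be a self-similar set of dimension $\delta$ generated by orientation-preserving similarities with the open set condition, for instance a missing-digit set. There is $c>0$ such that, for large $Q$,
\[
\NN(Q,r)\asymp Q^{d+1}r^{d-\delta}\qquad(Q^{-1-1/d-c}\le r\le1).
\]
\end{itemize}
\end{theorem}

\textbf{Note:} We cover the hyperbolic region by dyadic boxes, and each box by cubes of its shortest side, as in \cite{HS}; the geometric summation in \S\ref{secconv} is also from there. The height functions are those of Eskin, Margulis and Mozes \cite{EMM}, and Lemma \ref{lemmoment} adapts the contraction estimates of \cite{KKLM,Khalil}. Suprema of covolumes over cubes come from \cite{KM}; for their submodularity compare \cite{dS}. The use of Fourier $\ell^1$ sums to count rationals is due to Yu \cite{Yu}, and the slicing argument in \S\ref{secdiv} follows \cite{BV}.

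\section{Proofs}

Cubes and boxes are closed and axis-parallel. We write $|\cdot|$ for the Euclidean norm, $E^{(r)}$ for the $r$-neighbourhood of $E$, and $N(E,r)$ for the least number of cubes of side $r$ which cover $E$. The \emph{$s$-cost} of a family of cubes is the sum of the $s$th powers of their sides. By the Hausdorff--Cantelli lemma, $\HH^s(\limsup E_n)=0$ if the sets $E_n$ have covers with summable $s$-costs. Implied constants may depend on $K$, $\theta$, the fixed exponents, and an arbitrarily small $\varepsilon>0$.

For $\eta\in(0,1]^d$ put
\[
R_\eta(\pp,q)=\{x:|qx_i-p_i-\theta_i|\le\eta_i\text{ for all }i\},\qquad
E(Q,\eta)=\bigcup_{Q\le q<2Q}\ \bigcup_{\pp\in\Z^d}R_\eta(\pp,q).
\]
Let $Q$ be a large power of $2$. A \emph{shape} is a vector $\eta$ with entries in $\{1,\frac12,\frac14,\dots\}$ such that
\[
2^d\psi(Q)\le\eta_1\cdots\eta_d<2^{d+1}\psi(Q).
\]
There are $O(\log^{d-1}(1/\psi(Q)))$ shapes. Any $y\in[0,1]^d$ with $y_1\cdots y_d<\psi(Q)$ is dominated by a shape: round its entries up to powers of $2$ (very small ones for zero entries), and then double entries less than $1$, one at a time. Hence
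\begin{equation}\label{limsup}
W^\times(\psi)\subset\limsup_{Q=2^n\to\infty}\ \bigcup_{\text{shapes }\eta}E(Q,\eta).
\end{equation}

We also need some notation for lattices. Write $\R^{d+1}=\R e_0\oplus\R^d$ and $u_x(q,v)=(q,v+qx)$. For a primitive subgroup $\Gamma\subset\Z^{d+1}$, let $w_\Gamma$ be the wedge product of a basis, with $w_{\{0\}}=1$. If $w=e_0\wedge w'+w''$ with $w',w''\in\bigwedge\R^d$, then
\begin{equation}\label{wedge}
u_xw=e_0\wedge w'+(w''+x\wedge w').
\end{equation}
For $g\in\mathrm{SL}_{d+1}(\R)$ and $\Lambda=g\Z^{d+1}$, let $\alpha(\Lambda)=\max_\Gamma|gw_\Gamma|^{-1}\ge1$. It is standard (see \cite[Lemma 3.1]{EMM}) that every ball $B$ of radius $Y\ge1$ satisfies
\begin{equation}\label{points}
\#(\Lambda\cap B)\ll Y^{d+1}\alpha(\Lambda).
\end{equation}

\subsection{Proof of Theorem \ref{thmA}: the upper bound}

Let $\mu$ be the self-similar measure with equal weights. We need one lemma on slices of $K$ and one on rational points.

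\begin{lemma}\label{lemslice}
Assume \textup{(I)} and \textup{(II)}. Uniformly over affine subspaces $L$ of codimension $k\in\{1,\dots,d\}$ and $0<r\le1$,
\begin{equation}\label{slabmeasure}
\mu(L^{(r)})\ll r^{\min(k,\delta)-\varepsilon}.
\end{equation}
If the open set condition also holds, then for every cube $B$ of side $R\in[r,1]$,
\begin{equation}\label{slabcover}
N(K\cap B\cap L^{(r)},r)\ll(R/r)^{\delta-\min(k,\delta)+\varepsilon}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemweighted}
Let $K$ be as in Theorem \ref{thmA}. Let $\zeta\in(0,1]^d$ satisfy $Q\zeta_1\cdots\zeta_d=1$, and put $r=\min_i\zeta_i/Q$. Then $K$ has a cover by cubes $B$ of side at most $r$ such that
\[
\#\{(B,\pp,q):\ Q\le q<2Q,\ B\cap R_\zeta(\pp,q)\ne\emptyset\}\ll r^{-\delta-\varepsilon},
\]
uniformly in $Q$ and $\zeta$.
\end{lemma}

\begin{proof}[Proof of the upper bound modulo Lemmas \ref{lemslice} and \ref{lemweighted}]
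The case $\tau=1$ is trivial. Let $\tau>1$, $\sigma=2/(1+\tau)$ and $s=\delta-1+\sigma$. Take a shape $\eta$ for $\psi(q)=q^{-\tau}$, and order the coordinates so that $\eta_1\le\dots\le\eta_d$.

For large $Q$ we have $\eta_1\cdots\eta_d<1/Q$. So there is $t\in(\eta_1,1]$ such that the numbers $\zeta_i=\max(\eta_i,t)$ have product $1/Q$. Let $j\ge1$ be the number of indices with $\eta_i<t$; then $t^j\ge1/Q$. Put $\rho_i=\eta_i/Q$ for $i\le j$ and $\rho_{j+1}=r=t/Q$. Define $z_i\ge0$, $Z$ and $T$ by
\[
\rho_{i+1}/\rho_i=Q^{z_i},\qquad Z=\sum_{i\le j}z_i,\qquad T=\sum_{i\le j}iz_i .
\]
Since $Q^T=\prod_{i\le j}t/\eta_i\asymp Q^{\tau-1}$, we have $T=\tau-1+O(1/\log Q)$.

The set $K\cap E(Q,\eta)$ is the union of the sets $K\cap B\cap R_\eta(\pp,q)$ over the triples in Lemma \ref{lemweighted}. For $i\le j$, the box $R_\eta(\pp,q)$ lies within $O(\rho_i)$ of an affine subspace of codimension $i$. We may therefore use \eqref{slabcover} to pass from cubes of side $\rho_{i+1}$ to cubes of side $\rho_i$, for $i=j,\dots,1$ in turn. The hypothesis $\delta\ge(d+1)/2$ gives $\min(i,\delta)\ge(i+1)/2$, and so
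\[
N\big(K\cap E(Q,\eta),\rho_1\big)\ll r^{-\delta-\varepsilon}\prod_{i\le j}Q^{z_i(\delta+\varepsilon-(i+1)/2)}=\rho_1^{-\delta-\varepsilon}Q^{-(T+Z)/2}.
\]
Now $\rho_1\ge Q^{-(1+1/j+Z)}$. Since $Z\le T\le jZ$,
\begin{equation}\label{key}
(T+Z)(T+2)-2T(1+1/j+Z)=T(T-Z)+2(Z-T/j)\ge0.
\end{equation}
Thus $Q^{-(T+Z)/2}\le\rho_1^{T/(T+2)}$, and $T/(T+2)=1-\sigma+O(1/\log Q)$. It follows that $K\cap E(Q,\eta)$ is covered by $O(\rho_1^{-s-2\varepsilon})$ cubes of side $\rho_1\le1/Q$. The $(s+3\varepsilon)$-cost of this cover is $O(Q^{-\varepsilon})$, which is summable over all shapes and all $Q=2^n$. By \eqref{limsup}, $\dim(K\cap W^\times(\tau))\le s+3\varepsilon$.
\end{proof}

\begin{remark}
Equality holds in \eqref{key} only when $j=1$. The dimension is thus governed by boxes which are thin in a single direction. This is why it is enough to count rational points at the Dirichlet scale, however large $\tau$ is.
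\end{remark}

Lemma \ref{lemslice} is a uniform version of the following result \cite[Theorem 1.11]{CS}, which we state only for equal weights. Its planar case goes back to Shmerkin \cite{Sh}.

\begin{theorem}[Corso--Shmerkin 2024]\label{thmCS}
Suppose that $O$ has distinct eigenvalues, that the closed group generated by $O$ is connected, and that \textup{(II)} holds. Then every orthogonal projection of $\mu$ to a $k$-dimensional subspace has $L^q$ dimension $\min(k,\delta)$ for all $q>1$. In particular, it has Frostman exponent $\min(k,\delta)-\varepsilon$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemslice}]
Some power of $O$ generates a connected closed group. By (I), it has distinct eigenvalues and the same invariant subspaces as $O$. So Theorem \ref{thmCS} applies to an iterate of the system, and hence to $\mu$.

Let $\pi$ range over the compact set of $k\times d$ matrices with orthonormal rows. Let $b_n(\pi)$ be the maximum, over $y\in\R^k$, of the number of words $w$ of length $n$ with $|\pi\varphi_w(0)-y|\le\lambda^n$. The points $\varphi_w(0)$ are bounded, and $\varphi_{vw}(0)=\varphi_v(0)+(\lambda O)^{n}\varphi_w(0)$ if $v$ has length $n$. Hence, for some constant $C$,
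\[
b_{n+n'}(\pi)\le Cb_n(\pi)b_{n'}(\pi O^n),\qquad b_n(\pi')\le Cb_n(\pi)\ \text{ if }|\pi-\pi'|\le\lambda^n.
\]
Put $e=\delta-\min(k,\delta)+\varepsilon$. For each $\pi$, Theorem \ref{thmCS} provides $n$ with $C^2b_n(\pi)\le\lambda^{-ne}$. Then $Cb_n\le\lambda^{-ne}$ on a neighbourhood of $\pi$. Taking a finite subcover and iterating the first inequality, we get $b_n(\pi)\ll\lambda^{-ne}$ uniformly in $n$ and $\pi$.

This gives \eqref{slabmeasure}, and also $N(K\cap L^{(r)},r)\ll r^{-e}$. Under the open set condition, $B$ meets $O(1)$ of the sets $\varphi_w(K)$ at the level where these have diameter comparable to $R$. Applying the last bound inside each of them gives \eqref{slabcover}.
\end{proof}

For Lemma \ref{lemweighted} we put an argument of \cite[\S5]{EMM} in abstract form. Let $h$ be a positive function on the primitive subgroups of $\Z^{d+1}$. Call $h$ \emph{$C$-submodular} if it is bounded away from zero, equals $1$ at $\{0\}$ and $\Z^{d+1}$, and satisfies
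\[
h(\Gamma\cap\Gamma')\,h(\Gamma\vee\Gamma')\le C\,h(\Gamma)\,h(\Gamma').
\]
Here $\Gamma\vee\Gamma'$ is the least primitive subgroup containing $\Gamma$ and $\Gamma'$. For $g\in\mathrm{SL}_{d+1}(\R)$, the covolume $\Gamma\mapsto|gw_\Gamma|$ is $1$-submodular \cite[Lemma 5.6]{EMM}. Given $0<\omega\le1$, set
\[
F(h)=\sup_\Gamma\frac{\omega^{k(d+1-k)}}{h(\Gamma)}\ge1,\qquad\text{where }k=\operatorname{rank}\Gamma .
\]

\begin{lemma}\label{lemEMM}
Let $h,h_1,\dots,h_n$ be $C$-submodular, with $\Omega^{-1}\le h_i/h\le\Omega$ for all $i$. Suppose that $\sum_i1/h_i(\Gamma)\le A/h(\Gamma)$ whenever $1\le\operatorname{rank}\Gamma\le d$. If $4C\Omega^4\omega^2\le1$, then
\[
\sum_{i=1}^nF(h_i)\le n+dA\,F(h).
\]
\end{lemma}

\begin{proof}
Call $\Gamma$ large if its term in $F(h)$ exceeds $F(h)/(2\Omega^2)$. Since $F(h_i)\ge F(h)/\Omega$, only large subgroups matter in the supremum defining $F(h_i)$.

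Suppose that two distinct large subgroups have the same rank $k$. Their intersection and join have ranks $k-l$ and $k+l$ for some $l\ge1$. The two corresponding exponents of $\omega$ add up to $2k(d+1-k)-2l^2$. Multiplying these two terms gives $F(h)^2>\omega^{-2}F(h)^2/(4C\Omega^4)$, a contradiction.

So each rank has at most one large subgroup. Bound $F(h_i)$ by $1$ plus its terms at the large subgroups of ranks $1,\dots,d$, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemweighted}]
Let $M$ be a large integer. A \emph{cell of level $n$} is a cube of the grid $M^{-n}\Z^d$ which meets $K$. Its \emph{children} are the cells of level $n+1$ inside it. Put $g=\diag(Q^{-1},\zeta_1^{-1},\dots,\zeta_d^{-1})$, and for each cell $B$ define
\[
h_B(\Gamma)=\max_{x\in B}|gu_xw_\Gamma|.
\]

By \eqref{wedge}, the map $x\mapsto gu_xw_\Gamma$ is affine. Any two affine maps $f_1,f_2$ on $B$ satisfy $\max|f_1|\max|f_2|\le C\max(|f_1||f_2|)$ with $C$ absolute. To see this, restrict to the segment joining the two maximisers and compose with linear functionals; the claim then concerns two linear polynomials on $[0,1]$ and follows by compactness. Hence $h_B$ is $C$-submodular. For a child $B'$ we have $h_B/(2M)\le h_{B'}\le h_B$, because the dilate of $B'$ by $2M$ about its centre contains $B$.

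Fix a cell $B$ of level $n$ and a subgroup $\Gamma$. Choose a real affine function $f$ with $|f(x)|\le|gu_xw_\Gamma|/h_B(\Gamma)$ and $\max_B|f|=1$. By \eqref{slabcover}, $B$ has $O(M^{\delta+\varepsilon})$ children. We claim that
\begin{equation}\label{step}
\sum_{B'}\frac{h_B(\Gamma)}{h_{B'}(\Gamma)}\ll M^{\delta+\varepsilon}\log M,
\end{equation}
with a constant independent of $M$. This is clear if $|f|\ge1/2$ on $B$. Otherwise $|\nabla f|\gg M^n$. If the distance from $B'$ to the hyperplane $f=0$ lies in $[iM^{-n-1},(i+1)M^{-n-1})$, then $h_{B'}(\Gamma)/h_B(\Gamma)\gg(i+1)/M$, and in particular $i\ll M$. By \eqref{slabcover} with $k=1$, each $i$ occurs for $O(M^{\delta-1+\varepsilon})$ children. Summing over $i$ proves \eqref{step}.

Fix $M$ large in terms of $\varepsilon$, and then $\omega$ small in terms of $M$. Lemma \ref{lemEMM} gives
\[
\sum_{B'}F(h_{B'})\le M^{\delta+2\varepsilon}F(h_B).
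\]
Let $B$ have level $0$ and let $1\le\operatorname{rank}\Gamma\le d$. The affine map $w''+x\wedge w'$ attached to $w_\Gamma$ in \eqref{wedge} is not identically zero, so it takes a non-zero integral value at a vertex of $B$. As $g$ does not contract $\bigwedge\R^d$, we get $h_B\ge1$, and so $F(h_B)=1$. Now let $n$ be least with $M^{-n}\le r$. By induction, the cells of level $n$ satisfy $\sum_BF(h_B)\ll r^{-\delta-2\varepsilon}$.

Fix such a cell and a point $x\in B$. For $y\in B$ we have $gu_y=u_zgu_x$, where $z_i=Q(y_i-x_i)/\zeta_i\in[-1,1]$. Hence $\alpha(gu_x\Z^{d+1})\ll F(h_B)$. If $R_\zeta(\pp,q)$ meets $B$ and $q<2Q$, then $|qx_i-p_i-\theta_i|\le3\zeta_i$ for all $i$. So $gu_x(q,-\pp)$ lies in $g(0,\theta)+[-3,3]^{d+1}$. By \eqref{points} there are $O(F(h_B))$ such pairs $(\pp,q)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}: the lower bound}

For a word $w$ of length $n$, put $\ell_w=\lambda^n$, and let $\nu_w$ be the distribution of the first coordinate under $\varphi_w\mu$. By \eqref{slabmeasure}, all intervals $J$ satisfy
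\begin{equation}\label{marginal}
\nu_w(J)\ll(|J|/\ell_w)^{1-\varepsilon},
\end{equation}
uniformly in $w$. Put $\gamma=\max(0,1-\delta/2)$.

\begin{lemma}\label{lemfourier}
Uniformly in $w$ and $R\ge1$, we have $\sum_{\xi\in\Z,\,|\xi|\le R}|\widehat{\nu_w}(\xi)|\ll\ell_w^{-1}R^{\gamma+\varepsilon}$.
\end{lemma}

\begin{proof}
Choose integers $a<k$ with $a/k$ slightly larger than $\max(1/2,1/\delta)$. The measure $\mu$ is the law of $\sum_{n\ge0}(\lambda O)^nt_{j_n}$, where the $j_n$ are independent and uniform. For a set $S$ of $a$ consecutive residues modulo $k$, let $\mu_S$ be the law of the part of this sum with $n\bmod k\in S$.

Then $\mu_S$ is self-similar, with linear part $(\lambda O)^k$ and $m^a$ equally weighted maps. This system inherits (I) and (II), and its similarity dimension is $a\delta/k>1$. So the first marginal $\nu_{w,S}$ of $\varphi_w\mu_S$ also satisfies \eqref{marginal}. Integrating the Fej\'er kernel against $\nu_{w,S}\times\nu_{w,S}$ gives
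\[
\sum_{|\xi|\le R}|\widehat{\nu_{w,S}}(\xi)|^2\ll\ell_w^{-1}R^\varepsilon .
\]
Each residue lies in exactly $a$ of the $k$ sets $S$, so $|\widehat{\nu_w}|^a=\prod_S|\widehat{\nu_{w,S}}|$. By H\"older's inequality, $\sum_{|\xi|\le R}|\widehat{\nu_w}(\xi)|^{2a/k}\ll\ell_w^{-1}R^\varepsilon$. A second application bounds the sum in the lemma by $O(\ell_w^{-1}R^{1-k/(2a)+\varepsilon})$. Finally, $1-k/(2a)$ can be taken arbitrarily close to $\gamma$.
\end{proof}

The case $\tau=1$ of the lower bound follows by letting $\tau\downarrow1$, so let $\tau>1$. In both parts of Theorem \ref{thmA} we have $(1+\tau)\gamma<1$. Keep $\sigma=2/(1+\tau)$ and $s=\delta-1+\sigma$.

\smallskip
\emph{Step 1: equidistribution.} Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with integral $1$. For a large integer $Q$, put $\eta=(2Q)^{-\tau}$ and $\rho=\eta/Q$, so that $\rho^\sigma\asymp Q^{-2}$. Define
\[
\chi_{p,q}(y)=\frac1{\rho Q^2}\,\chi\Big(\frac{qy-p-\theta_1}{\eta}\Big),\qquad H_Q=\sum_{Q\le q<2Q}\ \sum_{p\in\Z}\chi_{p,q}.
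\]
By Poisson summation, $H_Q(y)=Q^{-1}\sum_q\sum_{n\in\Z}\widehat\chi(\eta n)e^{2\pi in(qy-\theta_1)}$. Group the terms with $n\neq0$ according to $\xi=nq$, and use the divisor bound and Lemma \ref{lemfourier}. This gives
\begin{equation}\label{equi}
\begin{split}
\Big|\int H_Q\,d\nu_w-1\Big|&\ll Q^{-1}\sum_{\xi\ne0}\frac{|\xi|^\varepsilon|\widehat{\nu_w}(\xi)|}{(1+\rho|\xi|)^2}\\
&\ll\ell_w^{-1}Q^{-1}\rho^{-\gamma-2\varepsilon}\ll\ell_w^{-1}Q^{-c}
\end{split}
\end{equation}
for some fixed $c>0$, because $(1+\tau)\gamma<1$.

\smallskip
\emph{Step 2: removing clusters.} Only pairs $(p,q)$ whose centre $(p+\theta_1)/q$ lies in a fixed bounded interval are relevant. Call two such pairs close if their centres differ by at most $Q^{-2}$. In that case the integer $q'p-qp'$ is within $4$ of $(q-q')\theta_1$. Given $q$ and $q'$, this leaves $O(\gcd(q,q'))$ choices of $(p,p')$. So there are $O(Q^2\log Q)$ close couples.

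Fix a small $\beta>0$. Discard the pairs which are close to more than $Q^\beta$ pairs, and let $G_Q\le H_Q$ be the sum of the remaining $\chi_{p,q}$. We have discarded $O(Q^{2-\beta}\log Q)$ pairs, and \eqref{marginal} gives $\int\chi_{p,q}\,d\nu_w\ll\ell_w^{-1}Q^{-2}\rho^{-\varepsilon}$. Taking $\varepsilon$ small in terms of $\beta$, we deduce from \eqref{equi} that
\begin{equation}\label{weak}
\int G_Q\,d\nu_w\to1\quad\text{as }Q\to\infty,\text{ for each fixed }w.
\end{equation}

An interval of length $\ell$ contains $O(Q^\beta(1+\ell Q^2))$ of the remaining centres. Hence, with $\ell=\ell_w$,
\[
\ell^\delta\int G_Q\,d\nu_w\ll
\begin{cases}
Q^\beta\rho^{-\varepsilon}(\ell^{\delta-1}Q^{-2}+\ell^\delta)&\text{if }\ell\ge\rho,\\
Q^\beta\ell^\delta\rho^{-1}Q^{-2}&\text{if }\ell<\rho.
\end{cases}
\]
Since $Q^{-2}\asymp\rho^\sigma$, both bounds are $O(Q^{2\beta}\ell^s)$. We use this when $\ell<Q^{-c}$, and \eqref{equi} when $\ell\ge Q^{-c}$. The outcome is that, uniformly in $Q$ and $w$,
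\begin{equation}\label{frost}
\ell_w^\delta\int G_Q\,d\nu_w\ll\ell_w^{s'},\qquad s'=s-2\beta/c .
\end{equation}

\smallskip
\emph{Step 3: passing to the limsup set.} This step is a variant of the Frostman-type lemma of Persson and Reeve \cite{PR}; we use Baire's theorem. Let $P$ be the uniform Bernoulli measure on $\Sigma=\{1,\dots,m\}^\N$, so that the cylinder $[w]$ has measure $\ell_w^\delta$. Let $y:\Sigma\to\R$ be the first coordinate of the coding map. Fix $0<t<s'$, and let $\mathcal P$ be the compact metrisable space of probability measures $\mathfrak m$ on $\Sigma$ with $\mathfrak m[w]\le\ell_w^t$ for all $w$. It contains $P$.

Let $U_n\subset\Sigma$ be the open set on which $\|qy-\theta_1\|<q^{-\tau}$ for some $q\ge n$. Then $\mathcal U_n=\{\mathfrak m\in\mathcal P:\mathfrak m(U_n)>1-1/n\}$ is open in $\mathcal P$. We claim that it is dense.

Consider the probability measures $fP$ with $f$ locally constant and $(fP)[w]<\ell_w^t$ for all non-empty $w$. These are dense in $\mathcal P$: spread a given measure uniformly within the cylinders of a high level, and mix it with a little of $P$. For such an $f$, let $\mathfrak m_Q$ be the normalisation of $f\cdot(G_Q\circ y)P$. By \eqref{weak}, $\mathfrak m_Q\to fP$. For large $Q$ we have $\mathfrak m_Q\in\mathcal P$, since \eqref{frost} deals with all sufficiently long words and convergence deals with the finitely many others. Also $\mathfrak m_Q(U_n)=1$ for $Q\ge n$. This proves the claim.

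By Baire's theorem some $\mathfrak m$ lies in every $\mathcal U_n$. The sets $U_n$ decrease, so $\mathfrak m(\bigcap_nU_n)=1$. The image of $\mathfrak m$ in $K$ is therefore carried by $W^\times(\tau)$. By the open set condition it gives mass $O(r^t)$ to balls of radius $r$, so $\dim(K\cap W^\times(\tau))\ge t$. Letting $t\to s'$ and $\beta\to0$ completes the proof of Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmC}}

Put $\kappa=d-\delta<d/(d+1)$, and
\[
a_r=r^{d/(d+1)}\diag(1,r^{-1},\dots,r^{-1}),\qquad\Lambda_{r,x}=a_ru_x\Z^{d+1},\qquad Y=Qr^{d/(d+1)}.
\]

\begin{lemma}\label{lemmoment}
Let $K$ be as in Theorem \ref{thmC}(a). There is $c_1\in(0,1)$ such that, for all $0<r\le1$ and all $r$-separated sets $X\subset K$,
\[
\sum_{x\in X}\alpha(\Lambda_{r,x})^{1+c_1}\ll r^{-\delta}.
\]
\end{lemma}

For part (b) we also use \cite[Theorem 1.2]{BHZ}. Strong irreducibility means that no finite union of proper affine subspaces is invariant under the defining maps. It is automatic here, since $\delta>d-1$.

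\begin{theorem}[B\'enard--He--Zhang 2025]\label{thmBHZ}
Let $\mu$ be a strongly irreducible self-similar probability measure defined by orientation-preserving similarities. There are $c_2>0$ and $l\in\N$ such that, for $0<r\le1$ and smooth functions $\Phi$ on the space of unimodular lattices,
\[
\int\Phi(\Lambda_{r,x})\,d\mu(x)=\int\Phi\,d\Lambda+O\big(r^{c_2}\mathcal S_l(\Phi)\big).
\]
Here $d\Lambda$ is the invariant probability measure, and $\mathcal S_l(\Phi)$ is the largest supremum norm of a Lie derivative of $\Phi$ of order at most $l$, in a fixed basis.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmC} modulo Lemma \ref{lemmoment}]
(a) Here $Y\ge1$. Let $X$ be a maximal $r$-separated subset of $K$. If $(\pp,q)$ is counted by $\NN(Q,r)$, then $(\pp+\theta)/q$ is within $2r$ of some $x\in X$. So $a_ru_x(q,-\pp)$ is within $3Y$ of $a_r(0,\theta)$. By \eqref{points} and Lemma \ref{lemmoment},
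\[
\NN(Q,r)\ll Y^{d+1}r^{-\delta}=Q^{d+1}r^{d-\delta}.
\]

(b) The natural measure $\mu$ on $K$ satisfies $\mu(B(x,r))\asymp r^\delta$ for $x\in K$ and $r\le1$. So (a) applies, and Lemma \ref{lemmoment} gives
\begin{equation}\label{moment}
\int\alpha(\Lambda_{r,x})^{1+c_1}d\mu(x)\ll1.
\end{equation}
Let $C_Y$ be the cone $\{(v_0,v):0<v_0\le Y,\ |v|\le v_0\}$, and set
\[
I(Q,r)=\sum_{q\le Q}\sum_{\pp}\mu\big(B(\pp/q,r)\big)=\int\#(\Lambda_{r,x}\cap C_Y)\,d\mu(x).
\]
Then $I(Q,r)\ll r^\delta\NN(Q,r)\ll I(Q,2r)$.

By \eqref{moment}, the lattice $\Lambda_{r,x}$ lies in a fixed compact set for all $x$ in a set of measure at least $1/2$. Hence $I(Q,r)\gg Y^{d+1}$ once $Y$ exceeds some constant $Y_0\ge1$. Together with (a), this settles the range $Y\ge Y_0$.

It remains to show that $I(Q,r)\asymp Y^{d+1}$ when $Y\le2Y_0$ and $r\ge Q^{-1-1/d-c}$. Fix a smooth compactly supported $f\ge0$ on $\R^{d+1}$, and put $\Phi(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}f(v/Y)$. Linear vector fields commute with dilations. So by \eqref{points}, $\Phi$ and its Lie derivatives of order at most $l$ are $O(\alpha)$, uniformly for $Y\le2Y_0$.

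For $L\ge1$, mollify the indicator function of $\{\alpha\le3L/2\}$ by a fixed bump near the identity. This gives a smooth cutoff which equals $1$ on $\{\alpha\le L\}$, vanishes on $\{\alpha\ge2L\}$, and has derivatives bounded independently of $L$. Apply Theorem \ref{thmBHZ} to its product with $\Phi$. The cutoff changes both integrals by $O(L^{-c_1})$, by \eqref{moment} and the integrability of $\alpha^{1+c_1}$ with respect to $d\Lambda$ \cite[Lemma 3.10]{EMM}. Siegel's mean value formula now gives
\[
\int\Phi(\Lambda_{r,x})\,d\mu(x)=Y^{d+1}\int f+O(Lr^{c_2}+L^{-c_1}).
\]
Take $L=r^{-c_2/2}$. As $r\ll1/Q$, the error is $O(Q^{-c_1c_2/2})$. This is $o(Y^{d+1})$ if $c<c_1c_2/(2d)$, since $Y^{d+1}\ge Q^{-cd}$. We conclude by choosing for $f$ a majorant, and then a non-zero minorant, of the indicator function of $C_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmoment}]
Use cells as in the proof of Lemma \ref{lemweighted}, and let $x_B$ be the lowest corner of $B$. Put $a=a_{1/M}$ and $c_1=\frac1{2d}\big(\frac d{d+1}-\kappa\big)$. For $B$ of level $n$, now define
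\[
h_B(\Gamma)=|a^nu_{x_B}w_\Gamma|^{1+c_1}.
\]
The children of $B$ have corners $x_{B'}=x_B+M^{-n}y$, where $y$ ranges over a set $\mathcal Y$ of $O(M^\delta)$ points of $M^{-1}\Z^d\cap[0,1)^d$. We have $a^{n+1}u_{x_{B'}}=au_y\,a^nu_{x_B}$. We claim that every decomposable unit $k$-vector $w$, with $1\le k\le d$, satisfies
\begin{equation}\label{contract}
\sum_{y\in\mathcal Y}|au_yw|^{-1}\ll M^{\delta-2c_1}\log M,
\end{equation}
with a constant independent of $M$.

By \eqref{wedge},
\[
|au_yw|\ge M^{k/(d+1)}\max\big(|w'|/M,\ |w''+y\wedge w'|\big).
\]
If $|w'|\le1/(4\sqrt d)$, the maximum is at least $1/2$, and \eqref{contract} follows from $2c_1\le1/(d+1)$. Suppose instead that $|w'|>1/(4\sqrt d)$. As $w'$ is decomposable of degree $k-1$, there is an affine subspace $L$ of codimension $j=d+1-k$ with $|w''+y\wedge w'|\ge|w'|\dist(y,L)$. Put $D(y)=\max(1/M,\dist(y,L))$. The sum of $D(y)^{-j}$ over all $M^d$ grid points is $O(M^d\log M)$. By H\"older's inequality,
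\[
\sum_{y\in\mathcal Y}|au_yw|^{-1}\ll M^{-k/(d+1)}\sum_{y\in\mathcal Y}D(y)^{-1}\ll M^{\delta+\kappa/j-k/(d+1)}\log M.
\]
Since $jk\ge d$ and $j\le d$, we have $\kappa/j-k/(d+1)\le-2c_1$. This proves \eqref{contract}.

Because $|au_yw|\gg1/M$, it follows that $\sum_y|au_yw|^{-1-c_1}\le M^\delta/(2d)$ when $M$ is large. Fix such an $M$, and then take $\omega$ small. Let $S_n$ be the sum of $F(h_B)$ over the cells of level $n$. Lemma \ref{lemEMM} gives
\[
S_{n+1}\le\tfrac12M^\delta S_n+O(M^{\delta(n+1)}),
\]
so $S_n\ll M^{\delta n}$. Finally choose $n$ with $M^{-n-1}<r\le M^{-n}$. A cell $B$ of level $n$ contains $O(1)$ points $x\in X$, and each of them has $\alpha(\Lambda_{r,x})^{1+c_1}\ll F(h_B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}: the convergence case}\label{secconv}

The hypotheses give both $\kappa<d/(d+1)$ and $\kappa\le(d-1)/2$. Inside a retained cube, each axis-parallel row of subcubes $n$ generations further down contains exactly $b_0^n=b^{(1-\kappa)n}$ retained ones. So for $r\le R\le1$, a box $U$ with one side $R$ and $d-1$ sides $r$ satisfies
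\begin{equation}\label{tube}
N(K\cap U,r)\ll(R/r)^{1-\kappa}.
\end{equation}
In particular, Theorem \ref{thmC}(a) applies to $K$.

Put $\sigma=s-\delta+1\in(0,1)$ and $\tau=2/\sigma-1>1$. Replacing $\psi(q)$ by $\max(\psi(q),q^{-\tau-\varepsilon})$ preserves convergence, so we may assume that $\psi(q)\ge q^{-\tau-\varepsilon}$. By monotonicity,
\begin{equation}\label{condensed}
\sum_{Q=2^n}Q^{2-\sigma}\psi(Q)^\sigma<\infty.
\end{equation}

Take a shape with $\eta_1\le\dots\le\eta_d$; the other orderings are treated in the same way. By Theorem \ref{thmC}(a), the number of boxes $R_\eta(\pp,q)$ with $Q\le q<2Q$ which meet $K$ is
\[
\ll Q^{\delta+1}\max(\eta_d,Q^{-1/d})^\kappa .
\]
Cut each box into tubes of width $\eta_1/Q$ parallel to its longest side. By \eqref{tube}, its intersection with $K$ is covered by
\[
\ll\frac{\eta_1\cdots\eta_d}{\eta_1^d}\Big(\frac{\eta_1}{\eta_d}\Big)^\kappa
\]
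cubes of side $\eta_1/Q$. Multiply these two bounds by $(\eta_1/Q)^s$ and use $\eta_1\cdots\eta_d\asymp\psi(Q)$. We find that $K\cap E(Q,\eta)$ has a cover of $s$-cost $O(Q^{2-\sigma}\psi(Q)^\sigma\Delta(\eta))$, where
\[
\Delta(\eta)=(\eta_2\cdots\eta_d)^{1-\sigma}\max\big(1,Q^{-1/d}/\eta_d\big)^\kappa .
\]
By \eqref{limsup} and \eqref{condensed}, it suffices to show that $\sum_\eta\Delta(\eta)\ll1$.

A shape is determined by $\eta_2,\dots,\eta_d$. So the shapes with $\eta_d\ge Q^{-1/d}$ contribute at most $(\sum_{k\ge0}2^{-k(1-\sigma)})^{d-1}<\infty$.

For the other shapes write $\eta_d=Q^{-t/d}$. Then $1<t\le\tau+\varepsilon$, since $\eta_d^d\ge\psi(Q)$. We have $\Delta(\eta)\le Q^{e(t)/d}$, where
\[
e(t)=\kappa(t-1)-t(d-1)(1-\sigma).
\]
This affine function satisfies $e(1)<0$ and
\[
e(\tau)=(\tau-1)\Big(\kappa-\frac{(d-1)\tau}{\tau+1}\Big)<0.
\]
So it is negative on $[1,\tau+\varepsilon]$ if $\varepsilon$ is small. There are only $O(\log^{d-1}Q)$ shapes, and hence these shapes contribute $o(1)$. \qed

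\subsection{Proof of Theorem \ref{thmB}: the divergence case}\label{secdiv}

We use the following result from \cite{Bug}; see also \cite{BV}.

\begin{theorem}[Bugeaud 2004]\label{thmBug}
Let $\psi$ be an approximating function and let $0<\sigma<1$. Let $V$ be the set of $y\in[0,1]$ with $\|qy-\theta_1\|<\psi(q)$ for infinitely many $q$. If $\sum_qq^{1-\sigma}\psi(q)^\sigma=\infty$, then $\HH^\sigma(V)=\infty$.
\end{theorem}

Fix $y\in[0,1]$ and a base $b$ expansion of $y$. Consider the retained cubes whose digits in the first coordinate agree with this expansion. Each of them contains exactly $b_0b^{d-2}=b^{\delta-1}$ such cubes of the next generation. Distributing mass equally among them shows that $\HH^{\delta-1}(K\cap\{x_1=y\})\gg1$, uniformly in $y$.

For $y\in V$ this whole slice lies in $W^\times(\psi)$. With $\sigma=s-\delta+1$, the slicing inequality \cite[2.10.25]{Fed} and Theorem \ref{thmBug} give
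\[
\HH^s\big(K\cap W^\times(\psi)\big)\gg\int^*_V\HH^{\delta-1}\big(K\cap\{x_1=y\}\big)\,d\HH^\sigma(y)=\infty.
\]
This completes the proof of Theorem \ref{thmB}. \qed

\section{Remarks on the dimension threshold}\label{secsharp}

The condition $\delta\ge(d+1)/2$ was used to control the nearly cubical shapes. In the plane, these shapes can really dominate as soon as $\delta<3/2$.

\begin{theorem}\label{thmD}
Let $d=2$ and $\theta=0$. Suppose that $\delta=1+\log b_0/\log b<3/2$ and $1<\tau<(2-\delta)/(\delta-1)$. Then some balanced sponge $K$ with parameters $b$ and $b_0$ satisfies
\[
\dim\big(K\cap W^\times(\tau)\big)>\delta-1+\frac2{1+\tau}.
\]
\end{theorem}

\begin{proof}
The condition on $\tau$ gives $3\delta/(2+\tau)>\delta-1+2/(1+\tau)$. So we can choose $a>2/3$ and $t$ with
\[
\delta-1+\frac2{1+\tau}<t<\frac{\delta}{a(1+\tau/2)}<\delta .
\]
Call a $b$-adic square of level $n$ \emph{good} if it contains a point $\pp/q$ with $q\le b^{an}$. By Dirichlet's theorem and the Borel--Cantelli lemma, almost every $x$ is within $Q^{-3/2+\varepsilon}$ of a point $\pp/q$ with $q\le Q$, for all large $Q$. Almost every $x$ is also further than $b^{-(1+\varepsilon)n}$ from the grid lines of level $n$, for all large $n$. As $a>2/3$, the proportion of good squares inside any fixed $b$-adic square tends to $1$.

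The sets $D_j=\{(u,v):(u+v-j)\bmod b\in\{0,\dots,b_0-1\}\}$, for $0\le j<b$, are balanced. Each pair of digits lies in exactly $b_0$ of them.

We build $K$ in stages, beginning by marking the unit square. Suppose that the squares marked most recently have level $l$, and take $n$ very large. Inside each of them, choose among the $D_j$ at random from level $l$ to level $n$. Exactly $b^{\delta(n-l)}$ subsquares survive, and all subsquares are equally likely to do so. We can therefore fix a choice for which at least half of the survivors are good.

In each good survivor pick a point $\pp/q$ with $q\le b^{an}$. Choose the subsequent digit sets so that a square of level $n'=\lceil a(1+\tau/2)n\rceil+1$ containing $\pp/q$ is retained, and mark that square. Its points satisfy
\[
\|qx_1\|\,\|qx_2\|\le q^2b^{-2n'}<q^{-\tau}.
\]
All other digit sets are arbitrary. A point outside $\mathbb Q^2$ which lies in a marked square at every stage belongs to $K\cap W^\times(\tau)$.

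Divide the mass of each marked square equally among its marked successors. Suppose inductively that the marked squares of level $l$ have mass at most $b^{-tl}$. A square of level $k\in[l,n']$ then has mass at most $2b^{-tl-\delta(\min(k,n)-l)}$. If $n$ is large enough, this is at most $2b^{-tk}$ throughout the range, and at most $b^{-tn'}$ when $k=n'$. The mass distribution principle gives $\dim(K\cap W^\times(\tau))\ge t$.
\end{proof}

\section{Final comments and open problems}

In the planar case of Theorem \ref{thmA}, we have not proved the lower bound for $\tau\ge\delta/(2-\delta)$. What is missing is an estimate such as \eqref{equi}, which says that $K$ meets thin strips around the lines $x_1=(p+\theta_1)/q$ as often as it should. We expect \eqref{formula} to hold in this range too.

The sets in Theorem \ref{thmD} are not constructed to be self-similar. It would be interesting to know whether self-similarity allows the threshold $(d+1)/2$ in Theorem \ref{thmA} to be lowered. One may also ask for a Hausdorff measure version of that theorem. Our proof does not give one, because of the $\varepsilon$ in Lemma \ref{lemslice}.

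Finally, products of Cantor sets belong to neither of our classes, as their coordinate slices are too large. For them the multiplicative problem contains the one-dimensional problem of Bugeaud and Durand \cite{BD}, on which our results have no bearing.

\end{document}
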